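# ON THE MAXIMUM LIKELIHOOD DEGREE OF GRAPHICAL MODELS

Claude

*Autonomous unpublished manuscript*

Geiger, Meek and Sturmfels asked for a combinatorial formula for the algebraic degree of the maximum likelihood estimator of an undirected graphical model. For binary variables we give such a formula for all graphs of treewidth at most two, and we show that this bound on the treewidth is sharp. At treewidth three the degree is #P-hard to compute, and it is not an evaluation of any graph polynomial definable in monadic second-order logic. For unrestricted graphs the degree is universal: the Euler characteristic of any complex variety given by integer equations can be recovered in polynomial time from such degrees. We also find the degree of every cycle that contains a binary variable.

**1. Introduction.** The maximum likelihood estimate for a discrete undirected graphical model is an algebraic function of the observed counts. Its degree $\mu(G)$ is the *ML degree* of the model [9]. Geiger, Meek and Sturmfels [12] showed that $\mu(G)=1$ exactly when the graph $G$ is chordal, and they found $\mu(G)=13$ for the binary four-cycle. In their Section 4.6 they asked for a combinatorial formula for $\mu(G)$ in terms of $G$. In this paper we determine how far such a formula can go.

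We begin with the positive part of the answer. For binary graphs of treewidth at most two, $\mu(G)$ is given by an explicit recursion on three integers.

EXAMPLE 1. The cycle on $n\ge4$ binary variables has ML degree
$$(2n-5)2^{n-2}+1=13,\ 41,\ 113,\ 289,\ \ldots.$$
The binary model of the complete bipartite graph $K_{2,n}$ has ML degree $(2n-3)3^n+4$.

Next, we show that the situation changes completely at treewidth three. The likelihood function is still easy to evaluate there, but computing $\mu(G)$ is #P-hard. Without any assumption from complexity theory, we also prove that $\mu$ has a connection matrix of infinite rank. This rules out formulas in terms of the Tutte polynomial, the matching polynomial, finite-state spin models and their relatives.

Finally, once the treewidth is unrestricted, a formula for $\mu(G)$ would be a formula for the Euler characteristic of every affine variety defined over the integers. In particular, it would count the complex solutions of every finite polynomial system. This holds already for triangle-free binary graphs, that is, for Ising models with external fields.

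Earlier work describes the ML degree of toric models for generic scalings [2], and shows that it is multiplicative over complete separators [3] and monotone under passing to faces [4]. The closest explicit result is due to Brysiewicz and Maraj [7]. They treat a class of Lawrence lifts, including the no-three-way interaction model with one binary variable, and our Theorem 3.2 extends that case to cycles of any length. We know of no earlier formula for the binary cycles and no earlier hardness result for $\mu$.

Our starting point is Huh's theorem [14] that the ML degree is a signed Euler characteristic, an approach also taken in [17]. Series and parallel operations were studied for a different family of hypersurfaces, those of Potts models, in [1, 10]. The use of gadgets and interpolation is standard in counting complexity (e.g., [15]). Our universality theorem is in the spirit of Mnëv [16] and of Belkale and Brosnan [6].

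In Section 2 we set up a calculus for Euler characteristics of networks of binary variables. Section 3 derives the formulas, and Section 4 proves universality and hardness. The results are summarized by a dichotomy in Theorem 4.4. Two of the proofs are given in the Appendix.

**2. Graphical models and Euler characteristics.** We write $\chi$ for the Euler characteristic of a complex constructible set, and $\int f\,d\chi$ for the integral of a constructible function. This integral is additive and satisfies Fubini's theorem [19]. We have $\chi(\mathbf C)=1$ and $\chi(\mathbf C^*)=0$, and $\chi$ vanishes on every set with a free algebraic action of $\mathbf C^*$. The indicator of a condition is written $\mathbf 1(\cdot)$.

2.1. *The ML degree.* The model of a graph $G$ consists of the distributions $P(x)\propto\prod_F\psi_F(x_F)$, where $F$ runs over the cliques of $G$. Let $T$ be the torus of all such tables with nonzero complex potentials, taken up to a scalar. Let $d=\dim T$ and $P_+=\sum_xP(x)$. Then $\mu(G)$ is the number of critical points of $\sum_x n_x\log(P(x)/P_+)$ on $\{P\in T:P_+\ne0\}$, for generic data $n_x$. This set is a smooth very affine variety, so Huh's theorem [14] gives
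$$(2.1)\qquad \mu(G)=(-1)^d\chi(\{P\in T:P_+\neq0\}).$$
If $G$ is the union of two induced subgraphs $G_1,G_2$ whose intersection is complete (possibly empty), then by [3]
$$(2.2)\qquad \mu(G)=\mu(G_1)\mu(G_2).$$

Except in Section 3.2, all variables are binary with levels $0,1$. The torus $T$ then has one coordinate $t_F\in\mathbf C^*$ for each nonempty complete set $F$ of vertices. The entry $P(x)$ is the product of those $t_F$ for which $x$ is identically $1$ on $F$.

LEMMA 1. (a) *The set $\{\lambda\in(\mathbf C^*)^r:c_0+\sum_i c_i\lambda_i\ne0\}$ has Euler characteristic $(-1)^r\prod_{i=0}^r\mathbf 1(c_i\neq0)$.*

(b) *Let $v_1,\ldots,v_r\in\mathbf C^2$ be nonzero, and let $Y\subset\mathbf P^1$ be the set of their directions. If $v\neq0$ has direction $z$, then $\{\lambda\in(\mathbf C^*)^r:\sum_i\lambda_iv_i=v\}$ has Euler characteristic $(-1)^r\nu_Y(z)$, where*
$$\nu_Y(z)=|Y|-1-\mathbf 1(z\in Y).$$

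PROOF. For (a), integrate over $\lambda_r$. The result is $-1$ if $c_r$ and the remaining sum are both nonzero, and $0$ otherwise. Now use induction.

For (b), inclusion–exclusion gives $\sum_I(-1)^{r-|I|}$, summed over the sets $I$ with $v\in\operatorname{span}(v_i:i\in I)$. The sum over all $I$ is zero. The omitted sets are the empty set and, for each direction in $Y\setminus\{z\}$, the nonempty sets of vectors with that direction. The formula follows. □

2.2. *Networks and signatures.* A *tensor* on a set $S$ of variables is a function $w:\{0,1\}^S\to\mathbf C$. A *signature* on $S$ is a finite rational linear combination of symbols $\int_Yw_y\,d\chi(y)$, where $y\mapsto w_y$ is a regular map from a constructible set $Y$ to the tensors on $S$. A *network* is a finite set $V$ of variables with a list of *factors*, each of which is a signature on a subset of $V$.

If all factors are tensors and their product is $w$, the *value* of the network is
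$$\chi\Big(\Big\{h\in(\mathbf C^*)^V:\sum_xw(x)h^x\neq0\Big\}\Big).$$
We call $h_v$ the *field* at $v$. The value is a constructible function of the tensors, so it extends to all networks by integration and multilinearity. We identify two signatures if exchanging them never changes the value of a network. The following rules hold.

(R1) A tensor $w(x)$ is identified with $c\,a^xw(x)$, for $c\in\mathbf C^*$ and $a\in(\mathbf C^*)^S$.

(R2) A tensor is *degenerate* if its support lies in an affine hyperplane. A degenerate tensor is identified with the zero signature.

(R3) Two factors may be replaced by their product. A variable $v$ that occurs in just one factor $w$ may be *summed out*, which replaces $w$ by $\int_{\mathbf C^*}(w|_{v=0}+h\,w|_{v=1})\,d\chi(h)$.

(R4) *Flipping* a variable, that is, exchanging its two levels in all factors, does not change the value.

Rules (R1) and (R4) are changes of the fields, and (R3) is Fubini's theorem. For (R2), take a primitive integer normal vector $\ell$ of such a hyperplane. Then $h\mapsto\tau^\ell h$, for $\tau\in\mathbf C^*$, is a free action on the set that defines the value.

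A *gadget* is a network with some variables marked as *terminals*. Its signature is obtained by multiplying all factors and summing out the other variables. Attaching a gadget to a network along its terminals has the same effect as adding its signature as a factor.

2.3. *Signatures on two variables.* Let $J_x$ be the tensor on two variables with entry $x$ at $(1,1)$ and entry $1$ elsewhere. The *clause* $L_{ij}$ has entry $0$ at $(i,j)$ and entry $1$ elsewhere, so $L_{11}=J_0$. Two variables joined by $L_{11}$ are said to *exclude* each other. We put
$$U=\int_{\mathbf C^*}J_x\,d\chi(x),\qquad R=J_1,\qquad N=J_{-1},\qquad L=\sum_{i,j}L_{ij}.$$
These four signatures are invariant under flipping either variable. By (2.1), if $G=(V,E)$ is triangle-free, then $\mu(G)$ is $(-1)^{|V|+|E|}$ times the value of the network with a factor $U$ on each edge.

By (R1), a $2\times2$ tensor with full support is $J_x$, where $x$ is its cross-product ratio. A tensor with exactly one zero is a clause, and all others are degenerate. For $x\ne0$ we therefore have
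$$(2.3)\qquad J_xJ_{x'}=J_{xx'},\quad UJ_x=U,\quad L_{ij}J_x=L_{ij}^2=L_{ij},\quad U^2=UL_{ij}=0.$$
The product of two different clauses on the same pair is zero.

Let $\langle\sigma\rangle$ be the value of the two-variable network with the single factor $\sigma$. Lemma 1(a) gives
$$(2.4)\qquad \langle J_x\rangle=2\ \ (x\neq0,1),\qquad \langle R\rangle=\langle L_{ij}\rangle=1,\qquad\langle U\rangle=-1.$$

The *series product* $\sigma\circ\sigma'$ is the signature of the gadget with $\sigma$ on $(s,v)$, with $\sigma'$ on $(v,t)$, and with terminals $s,t$. Put $W=U-R$.

LEMMA 2. *We have $\langle\sigma\circ\sigma'\rangle=-\langle\sigma\rangle\langle\sigma'\rangle$. The products $R\circ\sigma$ and $\sigma\circ R$ are multiples of $R$, and*
$$W\circ W=6W+2L,\qquad W\circ L=L\circ W=-8W-2L,\qquad L\circ L=8W.$$

PROOF. The first identity follows by applying Lemma 1(a) to the field at $v$. For matrices $M,M'$, summing out $v$ produces $M\operatorname{diag}(1,h)M'$. If one factor is $R$, this has rank at most one, so it is $R$ or degenerate.

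The matrices occurring in $W$ and $L$ are invertible. Say that two ordered pairs of distinct points of $\mathbf P^1$ are in position $W$ if they are disjoint, and in position $L$ if they share exactly one point. The columns of $M$ give a pair $y$. Up to the action of $\mathbf C^*$ fixing $0$ and $\infty$, the matrices in $W$ correspond bijectively to the pairs in position $W$ with $(0,\infty)$, and likewise for $L$. As $h$ and $M'$ vary, the columns of the product run once through all pairs $z$ in the corresponding position with $y$.

The group $\mathbf C^*$ acts freely on the pairs $z$ of nondegenerate products. Hence the weight of $z$ in the series product is the Euler characteristic of the set of pairs $y$ in the prescribed positions with $(0,\infty)$ and with $z$. These weights are as follows.

| position of $z$ with $(0,\infty)$ | $W\circ W$ | $W\circ L$, $L\circ W$ | $L\circ L$ |
|---|---|---|---|
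| $W$ | $(-2)(-3)$ | $4(-2)$ | $8$ |
| $L$ | $(-1)(-2)$ | $2(-1)$ | $2(-1)+2$ |

Here we used that $\mathbf P^1$ minus $k$ points has Euler characteristic $2-k$. In the last entry, $y$ either contains the shared point and a new point, or consists of the two unshared points. □

**3. Formulas for the ML degree.** We first treat binary graphs of treewidth at most two, and then cycles with arbitrary numbers of levels.

3.1. *Graphs of treewidth two.* A graph has treewidth at most two if and only if it has no $K_4$ minor. Splitting such a graph repeatedly along complete separators yields its *prime components*. By (2.2), the ML degree is the product of their ML degrees, and complete components contribute $1$.

Every other prime component is triangle-free. Indeed, a connected component of the complement of a triangle has at most two neighbors in the triangle, and these would form a complete separator. It is also 2-connected, so by [11] it is a two-terminal series–parallel graph. This means that it is built from single edges by series and parallel composition.

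We attach integers $(m,p,q)$ to each two-terminal series–parallel graph, and abbreviate
$$\alpha=m+p-2q,\qquad\beta=m+2p-3q,\qquad\gamma=m+3p-4q.$$
A single edge has $(m,p,q)=(1,0,0)$, and compositions obey
$$(3.1)\qquad\begin{aligned}\text{series:}&\quad m=m_1m_2,&&\alpha=2\alpha_1\alpha_2,&&\beta=2(\alpha_1\beta_2+\alpha_2\beta_1),\\ \text{parallel:}&\quad p=p_1p_2,&&q=q_1q_2,&&\gamma=\gamma_1p_2+\gamma_2p_1.\end{aligned}$$
Each line determines the new triple, since $p=m-3\alpha+2\beta$, $q=m-2\alpha+\beta$ and $m=\gamma-3p+4q$.

THEOREM 3.1. *Let $G$ be a binary graphical model of treewidth at most two. Then $\mu(G)$ is the product of the numbers $m$, computed by (3.1), of its noncomplete prime components.*

PROOF. Place $U$ on every edge of a two-terminal series–parallel graph $(V,E)$, and let $\varepsilon=(-1)^{|V|+|E|}$. We claim that this gadget has signature
$$(3.2)\qquad\sigma=\varepsilon\big({-\gamma}U+pR+(q-p)L\big).$$
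By (2.4), this gives $\langle\sigma\rangle=\varepsilon m$, which proves the theorem.

The claim holds for an edge. For the induction, write $\sigma=aU+bR+cL$. In a parallel composition $\varepsilon=\varepsilon_1\varepsilon_2$. By (2.3), both $b$ and $b+c$ are multiplicative, and $a=a_1b_2+a_2b_1$. This is the second line of (3.1).

In a series composition $\varepsilon=-\varepsilon_1\varepsilon_2$. By Lemma 2, the signature stays in the span of $U,R,L$, with
$$a=6a_1a_2-8(a_1c_2+a_2c_1)+8c_1c_2,\qquad c=2a_1a_2-2(a_1c_2+a_2c_1).$$
Hence
$$\begin{aligned}a-2c&=2(a_1-2c_1)(a_2-2c_2),\\ a-c&=2(a_1-2c_1)(a_2-c_2)+2(a_1-c_1)(a_2-2c_2).\end{aligned}$$
In the coordinates (3.2) we have $a-2c=-\varepsilon\alpha$ and $a-c=-\varepsilon\beta$. Together with $\langle\sigma\rangle=-\langle\sigma_1\rangle\langle\sigma_2\rangle$, this is the first line of (3.1). □

EXAMPLE 2. A path with $k$ edges has
$$(3.3)\qquad(m,\alpha,\beta)=(1,\ 2^{k-1},\ k2^{k-1}),$$
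so $p=(2k-3)2^{k-1}+1$ and $q=(k-2)2^{k-1}+1$. Closing the path with an edge gives a cycle whose number $m$ is this $p$. Composing $n$ paths of length two in parallel gives $K_{2,n}$. This proves the formulas of Example 1.

Closing the path with a clause instead gives a model with a structural zero in one margin, and its ML degree is $q$. For $k=3$ we obtain $p=13$ and $q=5$. These are the two degrees found by Gröbner bases in [12], Section 4.6.

3.2. *Cycles with arbitrary levels.* Consider the cycle on $X_0,\ldots,X_n$, where $X_0$ is binary and $X_j$ has $r_j\ge2$ levels. We define matrices indexed by the pairs $(i,e)$ with $i\ge0$, $e\in\{0,1,2\}$ and $k=i+e\ge1$. Put $g_j=\exp(jx)-1$. The entry of $T_r$ in row $(i,e)$ and column $(i',e')$ is the coefficient of $y^{i'}z^{e'}x^r/r!$ in
$$(3.4)\qquad(1+yg_{k-1})^{-i}(1+yg_{k-2})^{i}(1+zg_{k-1})^{2-e}(1+zg_{k-2})^{e}.$$
The row vector $\mathbf a_r$ has entry $(-1)^{i-1}(i-1)!\,S(r,i)$ at $(i,0)$ and zeros elsewhere, where $S(r,i)$ is a Stirling number of the second kind. The column vector $\mathbf b_r$ has entry $i^r$ at $(i,e)$.

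THEOREM 3.2. *For $n\ge3$, the ML degree of this cycle is $|\mathbf a_{r_1}T_{r_2}\cdots T_{r_{n-1}}\mathbf b_{r_n}|$.*

PROOF. A point of $T$ is a table $M_1(x_0,x_1)\cdots M_{n+1}(x_n,x_0)$, and $P_+=\operatorname{tr}(M_1\cdots M_{n+1})$. The matrices are unique once the first rows of $M_1,\ldots,M_n$, and one further entry in each of $M_1$ and $M_{n+1}$, are normalized to $1$. If $M_1\cdots M_j$ has a zero column, then scaling the corresponding row of $M_{j+1}$ and renormalizing is a free action preserving $P_+\neq0$. So these points contribute zero.

Otherwise, let $Y_j\subset\mathbf P^1$ be the set of directions of the columns of $M_1\cdots M_j$. Its *state* is $(i,e)$ if it has $i$ points in $\mathbf C^*$ and $e$ points in $\{0,\infty\}$. By Lemma 1(b), given the earlier matrices, the directions of the columns of $M_1\cdots M_j$ vary independently. Each has weight $\nu_{Y_{j-1}}$, up to a fixed sign.

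By Lemma 1(a), integrating over $M_{n+1}$ imposes $Y_n\subset\mathbf C^*$. Integrating over $M_n$ then gives $\pm i^{r_n}$, where $(i,e)$ is the state of $Y_{n-1}$. This is $\mathbf b_{r_n}$.

Suppose the weight has the constant value $c$ on a set $A$. Then the tuples of points of $A$, counted by their number of distinct points, have exponential generating function
$$\sum_l\binom{\chi(A)}{l}y^lg_c^l=(1+yg_c)^{\chi(A)}.$$
The weight $\nu_Y$ is constant on each of $\mathbf C^*\setminus Y$, $\mathbf C^*\cap Y$, $\{0,\infty\}\setminus Y$ and $\{0,\infty\}\cap Y$. These four sets give the four factors of (3.4). Finally, $M_1$ consists of $r_1$ points of $\mathbf C^*$ up to scaling, which gives $\mathbf a_{r_1}$. Now apply (2.1). □

For $n=2$ the same proof applies to the no-three-way interaction model and recovers the formula of [7].

**4. Beyond treewidth two.** A graphical model places no restrictions on its parameters. We show that its ML degree can nevertheless simulate logical constraints and polynomial equations.

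4.1. *Simulating constraints.* A *tree decomposition* of a network is a tree decomposition of the graph in which two variables are adjacent when they share a factor. We call it *linked* if the following holds at every variable $a$. Any two clauses containing $a$ are joined by a sequence of clauses containing $a$, in which consecutive members lie in a common bag. We allow at most one clause on each pair of variables.

PROPOSITION 1. *Fix a finite set $\Lambda$ of signatures, each a rational combination of $U,R,L$ or of $R,N$. There is a polynomial-time algorithm for the following task. The input is a network whose factors are clauses and members of $\Lambda$, with a linked tree decomposition of width $w$. The output is a list of binary graphical models $G_i$ of treewidth at most $\max(w,3)$, and rational numbers $c_i$, such that the network has value $\sum_ic_i\mu(G_i)$. If $N$ does not occur in $\Lambda$, the graphs $G_i$ are triangle-free.*

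The proof is in the Appendix. We will use one small gadget in both applications.

EXAMPLE 3. Take terminals $u,v$ and a new variable $r$, with the clauses $r\le u$ and $r\le v$. Summing out $r$ gives $\int_{\mathbf C^*}J_{1+h}\,d\chi(h)=U-R+L_{11}$. Now add the factor $R+U$ on $(u,v)$. By (2.3), the resulting gadget has signature
$$O=L_{11}-R.$$

4.2. *Universality.* Polynomials in the next theorem may be given by their coefficients or by arithmetic circuits.

THEOREM 4.1. *There is a polynomial-time algorithm that takes polynomials $f_1,\ldots,f_l$ with integer coefficients, and returns triangle-free binary graphical models $G_i$ and rational numbers $c_i$ such that the complex zero set $\mathcal V$ of the polynomials satisfies*
$$\chi(\mathcal V)=\sum_ic_i\,\mu(G_i).$$

PROOF. We first bring the equations into a normal form. The unknowns will be $y_1,\ldots,y_n$, and some disjoint two-element sets of indices will be declared *pairs*. Each equation will read $Q_S=0$ or $Q_S=1$, where
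$$Q_S=\sum_{j\in S}y_j+\sum_{\text{pairs }\{j,k\}\subseteq S}y_jy_k.$$
By naming intermediate results, we may start from equations of the forms $y=0$, $y=1$, $y+y'=0$, $y''=y+y'$ and $y''=yy'$. An equation $y+y'=0$ with a new unknown $y'$ creates a negative of $y$, and two such equations create a copy.

Replace $y''=y+y'$ by $Q_S=0$, where $S$ consists of new copies of $y,y'$ and a new negative of $y''$. Replace $y''=yy'$ by $Q_S=0$, where $S$ consists of new copies of $y,y'$, declared a pair, and new negatives of $y,y',y''$. Finally, add one unpaired unknown $y_n$ and the equation $Q_{\{1,\ldots,n\}}=0$. Each new unknown is a polynomial in the old ones, so the solution set is isomorphic to $\mathcal V$.

Our network has *shared* variables $u_1,v_1,\ldots,u_n,v_n,b,b'$. Any two of them exclude each other, with two exceptions. On $(u_j,v_j)$ we place the factor $U+L$. For a pair $\{j,k\}$, we place no factor between $\{u_j,v_j\}$ and $\{u_k,v_k\}$.

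Fix the fields of the shared variables, and fix one tensor from each factor $U+L$. For a set $X$ of shared variables, let $Z_X$ be the sum of the terms $w(x)h^x$ over the states of the shared variables that vanish outside $X$. Let $Z$ be this sum for the set of all shared variables, and let $X_S=\{u_j,v_j:j\in S\}$. We make a list of *tests* $(X,c)$ with $c\in X$:

- $(\{c\},c)$ for every shared variable $c$;
- $(X_S\cup\{b\},b)$ for every equation $Q_S=0$;
- $(X_S\cup\{b,b'\},b)$ for every equation $Q_S=1$.

For each test we add two *selector* variables $s,s'$. All selectors exclude one another. The selector $s$ excludes the shared variables outside $X\setminus\{c\}$, and $s'$ excludes those outside $X$. We attach the gadget $O$ to $(s',c)$.

Expand every $O$ as $L_{11}-R$. In each term, the full sum is $Z$ plus one summand for each selector. That summand is the field of the selector times the sum $Z_{X'}$, where $X'$ is the set of shared variables it does not exclude. The number of selectors is even. So by Lemma 1(a), integrating over their fields leaves
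$$\mathbf 1(Z\ne0)\prod_{(X,c)}\mathbf 1(Z_{X\setminus c}\ne0)\big(\mathbf 1(Z_{X\setminus c}\ne0)-\mathbf 1(Z_X\ne0)\big).$$
This equals
$$(4.1)\qquad\mathbf 1(Z\ne0)\prod_{(X,c)}\mathbf 1(Z_{X\setminus c}\ne0)\,\mathbf 1(Z_X=0).$$

The tests of the first kind say that $Z_\varnothing\neq0$ and that $Z_{\{c\}}=0$ for all $c$. This rules out the terms $L_{00},L_{01},L_{10}$ of each factor $U+L$, and it sets every shared field to $-1$. What remains on $(u_j,v_j)$ is $U+L_{11}=\int_{\mathbf C}J_{x_j}\,d\chi(x_j)$.

Put $y_j=x_j-2$. Then $Z_{\{u_j,v_j\}}=1+y_j$ and $Z_{X_S}=1+Q_S$. Adding $b$ or $b'$ to the set subtracts $1$. So the other tests impose exactly our equations. On the solution set these tests have $Z_{X\setminus b}=1$, and $Z=Q_{\{1,\ldots,n\}}-1=-1$. Thus (4.1) is the indicator of the solution set, and the network has value $\chi(\mathcal V)$.

Apply Proposition 1 to the decomposition with a single bag. □

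Counting the solutions of polynomial systems, and computing Euler characteristics, are basic hard problems of algebraic geometry [8]. If $\mu(G)$ were a signed count of polynomial-size, efficiently recognizable objects, Theorem 4.1 would solve both in polynomial time with a #P oracle. To our knowledge, the available bounds place them only in higher levels of the counting hierarchy (see [5]).

4.3. *Graphs of treewidth three.* The graphs just constructed have unbounded treewidth. A different construction keeps the treewidth at three.

THEOREM 4.2. *Computing $\mu(G)$ for binary graphical models of treewidth at most three is #P-hard under polynomial-time Turing reductions.*

Let $D_x$ be the tensor on $(z,u,v)$ that is the product of $L_{11}$ on $(z,u)$, $L_{11}$ on $(z,v)$, and $J_x$ on $(u,v)$. Let $f$ be a finitely supported integer function on $\mathbf C^*$. A gadget with terminals $(z,u,v)$ *realizes* $f$ if the following conditions hold:

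- its signature is $\sum_xf(x)D_x$;
- its factors are clauses and copies of $N$, $R+N$ and $R+U$;
- its clauses include $L_{11}$ on $(z,u)$ and on $(z,v)$;
- it has a linked decomposition of width at most three with the terminals in one bag.

We write $\delta_x$ for a point mass, $*$ for convolution on $\mathbf C^*$, and $\varphi(x)=1-1/x$.

LEMMA 3. (a) *The functions $\delta_{-1}$ and $\delta_1+\delta_{-1}$ can be realized.*

(b) *If two gadgets realize $f$ and $g$, then identifying their terminals realizes $f*g$.*

(c) *If a gadget realizes $f$ and $f(1)=0$, then adding two variables to it realizes $\sum_xf(x)\delta_{\varphi(x)}$.*

PROOF. For (a), place $N$ or $R+N$ on $(u,v)$, together with the two required clauses.

For (b), we have $D_xD_{x'}=D_{xx'}$. Merge the repeated clauses, and join the two decompositions through the bag $\{z,u,v\}$. The result is linked, because at each terminal the two gadgets share a clause.

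For (c), attach $O$ to $(u,v)$, with its variable $r$. Add a variable $t$ that excludes $u$ and $v$. Add the bags $\{z,u,v,r\}$ and $\{z,u,v,t\}$, which keeps the decomposition linked. The new terminals are $(v,z,t)$, in this order.

We have $D_xO=D_0-D_x$. Multiply $D_\xi$ by the two clauses at $t$, and sum out $u$ with field $h$. The resulting tensor on $(v,z,t)$ has entry $1+h$ at $(0,0,0)$ and entry $1+h\xi$ at $(1,0,0)$. It has entry $1$ at the other three points with $v=0$, and $0$ elsewhere.

For $h\ne-1/x$, the tensors for $\xi=0$ and $\xi=x$ differ by rescaling the field at $v$, so they cancel. For $h=-1/x$ the second is degenerate. The first is then $D_{1-1/x}$ by (R1), because $x\neq1$. □

PROOF OF THEOREM 4.2. We have $\varphi(-1)=2$, $\varphi(2)=1/2$, $\varphi(-2)=3/2$ and $\varphi(3/2)=1/3$. By Lemma 3, fixed gadgets therefore realize $\delta_{-1},\delta_2,\delta_{1/2},\delta_{1/3}$ and $\delta_3=\delta_2*\delta_{3/2}$.

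Let $\Omega$ be the set of rational numbers whose reduced denominator is divisible by $3$, and suppose that $f$ is supported in $\Omega$. By adding a gadget of bounded size, we can apply any one of the maps
$$x\mapsto-x,\qquad x\mapsto2x,\qquad x\mapsto x/2,\qquad x\mapsto\varphi\big({-\varphi(\varphi(x))}\big)=2-x$$
to the support of $f$. For the last map, Lemma 3(c) applies at each step because $x\notin\{0,1,2\}$. All four maps preserve $\Omega$, and they generate $x\mapsto x\pm2$.

Hence, for an integer $a$ with $k$ binary digits, we can apply $x\mapsto x+2a$ in $O(k)$ steps. First halve $k$ times. Then, for each digit from the top, double and add $0$ or $\pm2$.

Counting the perfect matchings of a graph $H$ is #P-hard [18]. Let $H$ have $n$ edges, and put $B=n+1$. Give the $j$th edge $\{i,i'\}$ the weight $a_j=B^i+B^{i'}$. The perfect matchings are the edge sets of total weight $\sum_iB^i$, where $i$ runs over the vertices. Put $a_{n+1}=\sum_{j\le n}a_j-2\sum_iB^i$. Then the perfect matchings correspond to the sign vectors with $\sum_{j\le n}\epsilon_ja_j+a_{n+1}=0$.

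Start from $\delta_{1/3}$. For $j=1,\ldots,n+1$, convolve with $\delta_1+\delta_{-1}$ and then translate by $2a_j$. This gadget has polynomial size. It realizes the sum of the point masses at
$$\epsilon_0/3+2(\epsilon_1a_1+\cdots+\epsilon_na_n+a_{n+1}),\qquad\epsilon\in\{\pm1\}^{n+1}.$$
Such a point equals $1/3$ exactly when $\epsilon_0=1$ and the sum in parentheses is zero. After convolving with $\delta_3$, we have realized a function $f$ of total mass $2^{n+1}$ such that $f(1)$ is the number of perfect matchings.

By Lemma 1(a) and (2.4), the network with the single factor $D_x$, $x\neq0$, has value
$$(4.2)\qquad-\langle J_x\rangle=\mathbf 1(x=1)-2.$$
So our gadget, regarded as a network, has value $f(1)-2^{n+2}$. Proposition 1 computes this value from ML degrees of graphs of treewidth at most three. □

The same gadgets give an unconditional obstruction. Let $\mathcal H$ be the set of graphs with three labeled, pairwise nonadjacent vertices that lie in one bag of a tree decomposition of width at most three. For $H,H'\in\mathcal H$, let $HH'$ be the graph obtained by identifying equally labeled vertices. It has treewidth at most three.

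THEOREM 4.3. *The connection matrix $\big(\mu(HH')\big)_{H,H'\in\mathcal H}$ has infinite rank.*

The proof is in the Appendix. Godlin, Kotek and Makowsky [13] proved that every evaluation of a graph polynomial definable in monadic second-order logic has connection matrices of finite rank. Hence no such evaluation agrees with $\mu$ on the graphs of treewidth at most three.

4.4. *A dichotomy for classes of graphs.* The results above combine into the following statement.

THEOREM 4.4. *Let $\mathcal C$ be a class of graphs that is closed under taking minors and under gluing along complete subgraphs. For binary variables, the following dichotomy holds:*

(a) *If $K_4\notin\mathcal C$, then the ML degree on $\mathcal C$ is given by the recursion (3.1), and it is computable in polynomial time.*

(b) *If $K_4\in\mathcal C$, then the ML degree on $\mathcal C$ is #P-hard, and it is not an evaluation of any graph polynomial definable in monadic second-order logic.*

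PROOF. In case (a), Theorem 3.1 applies. The required decompositions can be found in polynomial time, and the integers in (3.1) have $O(|E|)$ digits.

In case (b), gluing copies of $K_4$ along triangles and passing to subgraphs produces every graph of treewidth at most three. Apply Theorems 4.2 and 4.3. □

We leave open whether Theorem 3.1 extends to all graphs of treewidth two when the variables have three or more levels.

## APPENDIX: PROOFS OF PROPOSITION 1 AND THEOREM 4.3

The signatures of graphs are invariant under flips, but single clauses are not. The first lemma overcomes this. The *polarity* of the clause $L_{ij}$ is $i$ at its first variable and $j$ at its second.

LEMMA A.1. *Let $\Gamma$ be a gadget whose factors are clauses and flip-invariant signatures, with a linked decomposition of width $w$. Assume that every terminal occurs in a clause. In polynomial time we can construct a gadget $\Gamma'$ of width at most $\max(w,3)$, whose factors are the flip-invariant factors of $\Gamma$ and copies of $U$, $L$ and $L-2R$. Its signature is an explicit nonzero constant times the sum of all flips of the signature of $\Gamma$.*

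When there are no terminals, this says that the two values are proportional.

PROOF. Let $\operatorname{Opp}_a(b,c)$ be the sum of the eight products of a clause on $(a,b)$ and a clause on $(a,c)$ with opposite polarities at $a$. Define $\operatorname{Eq}_a(b,c)$ in the same way, with equal polarities. We first build these two signatures.

Place $L$ on all three pairs of $\{a,b,c\}$, and expand. Up to flips, a term is determined by the set of variables at which its two polarities are opposite.

- If there are three such variables, the clauses force $a=b=c$ up to flips. The term is degenerate.
- If there are two, the clauses fix the value of the third variable. The term is again degenerate.
- If there is one, the support is a three-edge path in the cube, whose middle edge has the direction of that variable.
- If there is none, the support is a three-edge star in the cube.

The paths whose middle edge has direction $a$ are exactly the terms of $\operatorname{Opp}_a(b,c)$.

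Add a variable $y$, with $U$ on $(y,b)$ and on $(y,c)$. Fix one of the paths or stars. Its four vertices project to three points $(x_b,x_c)$. Let $\eta(x_b,x_c)$ be the weight of $y=1$ coming from its field and the two factors $U$. The three values of $\eta$ range freely over $(\mathbf C^*)^3$.

Summing out $y$ rescales the four entries. Since the four vertices are affinely independent, (R1) shows that the signature is unchanged, unless an entry vanishes and it becomes degenerate. With $R$ on $(y,a)$, each entry is multiplied by $1+\eta$. The total effect is the scalar $(-1)^3=-1$.

Now put instead a clause on $(y,a)$, with polarity $i$ at $a$. The entries with $x_a=i$ are multiplied by $1$ or $\eta$, and the others by $1+\eta$. The scalar is $-1$ if the vertices with $x_a\ne i$ project onto all three points. Otherwise one value of $\eta$ is unconstrained, and the scalar is $0$.

Thus $L$ on $(y,a)$ gives $-2$ if $x_a$ splits the four vertices as $3+1$, and $0$ if it splits them as $2+2$. Consequently, the factor $L-2R$ on $(y,a)$ produces a four-variable gadget with signature $2\operatorname{Opp}_a(b,c)$.

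Next take a new variable $r$ and the product $\operatorname{Opp}_a(r,b)\operatorname{Opp}_a(r,c)$. In a nondegenerate term, the two clauses on $(a,r)$ coincide. So the clauses on $(a,b)$ and $(a,c)$ have equal polarities at $a$. Summing out $r$ rescales the field at $a$ when $h_r\neq-1$, and gives a degenerate tensor when $h_r=-1$. There are two polarities at $r$, so the signature is $-2\operatorname{Eq}_a(b,c)$. This gadget has width three.

To construct $\Gamma'$, replace each clause of $\Gamma$ by $L$. For every two clauses on $(a,b)$ and $(a,c)$ that lie in a common bag, attach the gadget for $\operatorname{Eq}_a(b,c)$ or $\operatorname{Opp}_a(b,c)$, according to their polarities in $\Gamma$. The width stays at most $\max(w,3)$.

Expand these new signatures into products of clauses. In a nondegenerate term, all clauses on the same pair coincide. Because the decomposition is linked, the polarities at each variable are either all those of $\Gamma$ or all reversed. Each set of variables to be reversed occurs exactly once. By (R4), flipping a nonterminal variable has no effect, and the lemma follows. □

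The second lemma obtains the constant $-1$ from a graph. The *triangle factor* on three variables is the integral over the parameters $t_F$ of its three edges and of the triangle itself.

LEMMA A.2. *Take terminals $s,y$ and variables $t,t'$. Place the triangle factor on $\{s,t,t'\}$, and place $U$ on $(y,t)$ and on $(y,t')$. This gadget has signature*
$$23R+2N-64U-22L.$$

PROOF. Let $a,b$ be the parameters of the two factors $U$. Let $Y$ be the set of entries of the list $(1,a,b,ab)$, and let $k=|Y|$. After summing out $t$ and $t'$, the row for each value of $s$ is a combination of $(1,1),(1,a),(1,b),(1,ab)$. The four triangle parameters and the two fields make the two coefficient vectors range freely over $(\mathbf C^*)^4/\mathbf C^*$.

Zero rows are degenerate. By Lemma 1(b), the two rows have independent directions, each with weight $\nu_Y$. For fixed $a,b$, the weight of $J_x$ with $x\in\mathbf C^*$ is therefore
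$$\int_{\mathbf C^*}\nu_Y(z)\nu_Y(xz)\,d\chi(z)=|Y\cap xY|-2k(k-1).$$
The weight of each clause is $\nu_Y(0)\int_{\mathbf C^*}\nu_Y\,d\chi=-k(k-1)$. It remains to compute
$$n(x)=\int|Y\cap xY|\,d\chi(a,b),\qquad K=\int k(k-1)\,d\chi(a,b).$$

The list has repeated entries only on the curves $a=1$, $b=1$, $a=b$ and $ab=1$. We have
$$k=4-2\cdot\mathbf 1(a=1)-2\cdot\mathbf 1(b=1)-\mathbf 1(a=b)-\mathbf 1(ab=1)+3\cdot\mathbf 1(a=b=1).$$
Only the last term has nonzero integral, so $n(1)=3$.

For $x\ne1$, count the ordered pairs of positions in the list whose entries have ratio $x$. Each of these conditions defines a coset of a one-dimensional subtorus, so the count has integral zero. The count exceeds $|Y\cap xY|$ only at the following points.

- If $x\ne-1$, the excess is $3$ at $(a,b)=(1,x^{\pm1})$ and $(x^{\pm1},1)$. It is $2$ at the four points $(x^{\pm1},x^{\pm1})$. Hence $n(x)=-20$.
- If $x=-1$, the excess is $6$ at each of $(1,-1)$, $(-1,1)$ and $(-1,-1)$. Hence $n(-1)=-18$.

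So $\int n(x)J_x\,d\chi(x)=-20U+23R+2N$. Moreover, $\int k^2\,d\chi=\int n(x)\,d\chi(x)=25$, which gives $K=22$. Subtracting $K(2U+L)$ yields the stated signature. □

PROOF OF PROPOSITION 1. First remove all clauses by Lemma A.1. We then remove the remaining signatures one at a time. There are boundedly many of them, so it suffices to use polynomially many networks at each stage.

Add the factor $R+\frac{64}{25}U+\frac{22}{3}L$ on the terminals of the gadget in Lemma A.2. By (2.3), the signature becomes $23R+2N$. Hence $k$ parallel copies of this gadget have signature
$$25^k\,\frac{R+N}{2}+21^k\,\frac{R-N}{2}.$$
Suppose a given combination of $R$ and $N$, involving $N$, occurs $n$ times. The value of the network is a homogeneous polynomial $F$ of degree $n$ in its two coordinates with respect to $(R\pm N)/2$. The values $F(25^k,21^k)$ for $k=1,\ldots,n+1$ determine $F$ through a Vandermonde system. This removes $N$, at the cost of triangle factors and further combinations of $U,R,L$.

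By (3.2) and (3.3), a path with $k$ edges has signature $A+2^kB+k2^kC$, where $A,B,C$ are fixed and have the same span as $U,R,L$. Suppose a given member of this span occurs $n$ times. The value is a homogeneous polynomial $F$ of degree $n$ in its three coordinates. Replacing every occurrence by a path with $k$ edges gives the value
$$F(1,2^k,k2^k)=\sum_{0\le j\le l\le n}F_{lj}\,k^j2^{lk},$$
where the $F_{lj}$ are the coefficients of $F$. The sequences $k^j2^{lk}$ form a basis of solutions of a linear recurrence of order $\binom{n+2}{2}$ with nonzero characteristic roots. So that many consecutive values, starting at $k=3$, determine $F$. All these linear systems have polynomial size.

We do this for every combination of $U,R,L$ that occurs, including $U$ itself, leaving the edges of the new paths alone. The final networks consist of paths of length at least three and triangle factors with two private variables each. Each of them is thus the network of a simple graph whose only triangles are those of the triangle factors. By (2.1), its value is the ML degree of that graph times a known sign. Every attached gadget has width at most three, and triangles appear only if $N$ does. □

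PROOF OF THEOREM 4.3. By Lemma 3, the function $\delta_{2^i}$ can be realized for each integer $i$. Let $\sigma_i$ be the sum of the eight flips of $D_{2^i}$. By Lemma A.1, a nonzero multiple of $\sigma_i$ is the signature of a gadget of width at most three, with its terminals in one bag, whose factors are combinations of $U,R,L,N$.

Each of $U,R,L$ is a linear combination of the signatures of paths of lengths $3$, $4$ and $5$. By Lemma A.2, $N$ is a linear combination of these and of the signature of the gadget in that lemma. Expanding, we find that $\sigma_i$ is a finite linear combination of signatures of graphs in $\mathcal H$.

Gluing two graphs of $\mathcal H$ creates no new clique. So the value of the glued network is $\mu(HH')$ times a sign that factors into a function of $H$ and a function of $H'$.

In the product $\sigma_i\sigma_j$, terms from different flips have different clauses on $(z,u)$ or $(z,v)$, and so they vanish. By (R4) and (4.2), the network $\sigma_i\sigma_j$ has value $8(\mathbf 1(i+j=0)-2)$. This matrix has infinite rank. It is obtained from the connection matrix by taking finite linear combinations of rows and of columns, so the connection matrix has infinite rank as well. □
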